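\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\D}{\mathcal D}
\newcommand{\Q}{\mathcal Q}
\newcommand{\eps}{\varepsilon}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\begin{abstract}
We give a short, elementary proof of the theorem of Cheeger and Kleiner
that a metric space with a Lipschitz light map $u:X\to\R$ bilipschitz
embeds in $L_1$. A point $x$ is sent to the event that $u(x)$ exceeds a
random threshold, whose binary digits are coins attached to the pieces of
$X$ containing $x$ at successive scales. The resulting distance has a
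closed formula. Two such maps, built from different dyadic grids, give an
embedding of distortion at most $12C$, where $u$ is $1$-Lipschitz and $C$
is its lightness constant.
\end{abstract}

\title[Random thresholds and embedding in $L_1$]{Random thresholds, and a
short proof of the Cheeger--Kleiner embedding theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}


\maketitle

{\small\tableofcontents}

\section{Introduction}

\subsection*{Overview}
Cheeger and Kleiner \cite{CK} showed that a metric space bilipschitz
embeds in $L_1$ as soon as it carries a real-valued Lipschitz function
under which short intervals pull back to well separated unions of small
sets. Their proof represents the space by an inverse system of graphs, and
then runs a diffusion on the cuts of these graphs. The purpose of this
paper is to prove the same theorem by writing down an embedding and
computing the distances in its image. The only background needed is the
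existence of product measures, and the fact that the binary digits of a
uniform random number in $[0,1]$ are independent fair bits.

\subsection*{Spaces with a light map to $\R$}
The result is easiest to state for length spaces.

\begin{theorem}[{\cite[Theorem 1.1]{CK}}]
\label{thm-length}
Let $u$ be a real-valued Lipschitz function on a length space $X$, and let
$0<C<\infty$. If $\diam K\le C|I|$ whenever $I\subset\R$ is an interval
and $K$ is a connected component of $u^{-1}(I)$, then $X$ bilipschitz
embeds in an $L_1$ space.
\end{theorem}

Here and below, intervals have finite positive length, denoted by $|I|$.
The motivating examples in \cite{CK} are the spaces of Laakso
\cite{Laakso} and Lang--Plaut \cite{LP}, which satisfy this hypothesis but
embed in no Banach space with the Radon--Nikodym property.

In a general metric space, chains take the place of connected sets.

\begin{definition}
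For $r>0$, an {\bf $r$-chain} is a finite sequence of points in which
consecutive terms are at distance at most $r$. Two points of a set $Y$ lie
in the same {\bf $r$-component} of $Y$ if they are joined by an $r$-chain
contained in $Y$.
\end{definition}

The following is the main theorem of \cite{CK}, with an explicit constant.
The space $X$ need not be bounded, complete or separable.

\begin{theorem}[{cf.\ \cite[Theorem 1.7]{CK}}]
\label{thm-main}
Let $(X,d)$ be a metric space, $u:X\to\R$ a $1$-Lipschitz function, and
$0<C<\infty$. Assume that $\diam K\le C|I|$ whenever $I\subset\R$ is an
interval and $K$ is an $|I|$-component of $u^{-1}(I)$. Then there is a map
$f$ from $X$ to the $L_1$ space of a $\sigma$-finite measure such that
$$
\frac{d(x,y)}{12C}\le\|f(x)-f(y)\|_1\le d(x,y)\qquad(x,y\in X).
$$
Moreover, $\|f(x)-f(y)\|_1=|u(x)-u(y)|$ if $x$ and $y$ are joined by a
continuous path along which $u$ is monotone.
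\end{theorem}

The last assertion recovers the observation of \cite{CK} that the
embedding may be taken to send monotone paths to geodesics. The dependence
on $C$ is of the right order:

\begin{example}
Let $X$ be the vertex set of a finite connected graph with unit edges, and
let $u=0$. For $r<1$ the $r$-components are points, so the hypothesis
holds with $C=\diam X$. Bounded degree expanders on $N$ vertices have
diameter $O(\log N)$, and their embeddings in $L_1$ have distortion at
least a constant times $\log N$ \cite{LLR}. Hence $12C$ cannot be replaced
by a bound which is $o(C)$.
\end{example}

\subsection*{Relation to earlier work}
A function $u$ as in Theorem \ref{thm-main} is called Lipschitz light, and
a space admitting one is said to have Lipschitz dimension at most $1$.
David \cite{David} studies this dimension systematically, and points out
that an example of Lee and Sidiropoulos \cite{LS} rules out the analogous
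theorem in dimension $2$. The theorem has recently been applied to
shortcut Laakso spaces \cite{BW} and slit carpets \cite{EJ}. These papers
quote it from \cite{CK}, which contains the only earlier proof known to
us.

Two of our ideas come from \cite{CK}: decomposing $X$ into components of
inverse images of intervals, and refining a random cut from one scale to
the next by independent local choices. Partitions into such components are
also used, one scale at a time, by Aliaga and Medina \cite{AM}.

The closest model for our construction is the embedding of diamond graphs
in $L_1$. These graphs are covered by the theorem of Gupta, Newman,
Rabinovich and Sinclair on series-parallel graphs \cite{GNRS}. Baudier et
al.\ \cite[Section 3.2]{BCD} embed the countably branching diamonds by
assigning to each vertex an event built from independent coins, and Swift
\cite{Swift} extends this to bundle graphs. The map we attach to one grid
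is essentially that embedding, with components of inverse images in the
role of branches; the expression $p+q-2pq$ in Lemma \ref{lem-formula}
already occurs in \cite{BCD}. The use of two grids is the ``one-third
trick'' of harmonic analysis; see for instance \cite{Mei,Ok}. What we add
is the observation that the diamond construction gives a $1$-Lipschitz map
on every space in Theorem \ref{thm-main}, and that two copies of it
already separate all pairs of points at the correct scale. No result from
these papers is used in the proof.

We bypass, and do not reprove, the realization theorem
\cite[Theorem 1.11]{CK}. The embedding theorem for admissible inverse
limits \cite[Theorem 1.16]{CK} is a special case of Theorem
\ref{thm-main}, since such limits satisfy its hypothesis with a constant
depending only on the subdivision parameter \cite[Section 2.3]{CK}.

\subsection*{Discussion of the proof of Theorem \ref{thm-main}}
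Suppose for the moment that $\diam X\le1$ and $u(X)\subset[0,1)$. For
$k\ge0$, call the $2^{-k}$-components of inverse images of dyadic
intervals of length $2^{-k}$ the $k$-cells, and let $Q_k(x)$ be the
$k$-cell containing $x$. Toss a fair coin $\eps_Q\in\{0,1\}$ for every
cell $Q$, and send $x$ to the indicator of the event
$$
T_x<u(x),\qquad\text{where}\quad T_x=\sum_{k\ge0}2^{-k-1}\eps_{Q_k(x)}.
$$

Let $n$ be the first level at which $x$ and $y$ lie in different cells.
The thresholds $T_x$ and $T_y$ share their first $n$ digits and are
independent after that. They are therefore two independent uniform points
of a single random dyadic interval of length $2^{-n}$. It follows that the
distance between the two indicators is exactly $|u(x)-u(y)|$, unless
$u(x)$ and $u(y)$ lie in the same interval of that length. In that case
the distance is at most $2^{-n}$, which is less than $d(x,y)$ because the
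cells are different.

In the other direction, the distance between the indicators is at least
$\dist(u(x),2^{-n}\Z)$, while $d(x,y)\le2C\cdot2^{-n}$ by lightness. This
is the required lower bound unless $u(x)$ is close to a grid point, and a
second grid takes care of that case.

The gain over \cite{CK} comes from using disjoint intervals instead of
overlapping ones. The cells are then nested, and each pair of points is
governed by the single scale $n$, so there are no estimates to propagate
from scale to scale. To handle unbounded spaces we let $k$ range over $\Z$
and distribute the threshold of a base point according to Lebesgue
measure. This avoids finite approximations and ultralimits.

\subsection*{Organization of the paper}
Section \ref{sec-prelim} sets up the grids and cells, and Section
\ref{sec-thresholds} defines the thresholds. The distance they induce is
computed and estimated in Section \ref{sec-estimates}. Theorems
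\ref{thm-main} and \ref{thm-length} are deduced in Section
\ref{sec-proof}.

\section{Notation and preliminaries}
\label{sec-prelim}

Fix $X$, $u$ and $C$ as in Theorem \ref{thm-main}, with $X$ nonempty.

\subsection{Two dyadic grids}
For $\theta\in\{\frac13,\frac23\}$ and $k\in\Z$, put
$$
G_k^\theta=(-2)^{-k}(\Z+\theta).
$$
This is a translate of $2^{-k}\Z$, and $G_k^\theta\subset G_{k+1}^\theta$
because $-2\theta\equiv\theta\pmod 1$. Directly from the definition,
\begin{equation}
\label{eqn-third}
\dist(0,G_k^\theta)=\dist(G_k^{1/3},G_k^{2/3})=\tfrac13\,2^{-k}.
\end{equation}

Until Section \ref{sec-proof} we fix $\theta$ and drop it from the
notation. Let $\D_k$ be the partition of $\R$ into the intervals
$[a,a+2^{-k})$ with $a\in G_k$. The intervals of $\D_{k+1}$ are the halves
of those of $\D_k$.

\subsection{Cells}

\begin{definition}
A {\bf cell of level $k$} is a $2^{-k}$-component of $u^{-1}(I)$ for some
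$I\in\D_k$. The cells of level $k$ partition $X$, and $Q_k(x)$ denotes the
one containing $x$. Cells of different levels are counted as different,
even if they coincide as sets.
\end{definition}

\begin{lemma}
\label{lem-split}
For distinct $x,y\in X$ there is an integer $n=n(x,y)$ such that
$Q_k(x)=Q_k(y)$ if and only if $k<n$. Furthermore:
\begin{enumerate}
\item $d(x,y)\le2C\cdot2^{-n}$.
\item If $u(x)$ and $u(y)$ lie in the same interval of $\D_n$, then
$d(x,y)>2^{-n}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Each cell of level $k+1$ is contained in a cell of level $k$, since
$\D_{k+1}$ refines $\D_k$ and a $2^{-k-1}$-chain is a $2^{-k}$-chain.
Cells of level $k$ have diameter at most $C2^{-k}$, so $Q_k(x)\ne Q_k(y)$
for large $k$. On the other hand, if
$2^{-k}>\max\{3|u(x)|,3|u(y)|,d(x,y)\}$, then by \eqref{eqn-third} both
$u(x)$ and $u(y)$ lie in the interval of $\D_k$ containing $0$, and the
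pair $x,y$ is a $2^{-k}$-chain; thus $Q_k(x)=Q_k(y)$. This proves that $n$
exists.

Part (1) holds because $x$ and $y$ share a cell of level $n-1$. If (2)
failed, the pair $x,y$ would be a $2^{-n}$-chain over one interval of
$\D_n$, giving $Q_n(x)=Q_n(y)$.
\end{proof}

\section{Thresholds and the associated events}
\label{sec-thresholds}

In this section we attach a bit to every cell, and assemble the bits into
a threshold for every point.

Fix a base point $o\in X$, and let $\Q$ be the set of cells not containing
$o$. Give $\Omega=\{0,1\}^{\Q}$ the product of the uniform probability
measures, and let $\mu$ be the product of Lebesgue measure with this
measure on $Z=\R\times\Omega$. For $t\in\R$, write $t_k$ for the left
endpoint of the interval of $\D_k$ containing $t$. For a cell $Q$ of level
$k$, define $\eps_Q:Z\to\{0,1\}$ by
$$
\eps_Q(t,\omega)=
\begin{cases}
\omega_Q&\text{if } o\notin Q,\\
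2^{k+1}(t_{k+1}-t_k)&\text{if } o\in Q.
\end{cases}
$$

\begin{lemma}
\label{lem-bits}
Let $m\in\Z$ and $I\in\D_m$. On the probability space
$(I\times\Omega,2^m\mu)$, the functions $\eps_Q$, for $Q$ of level at
least $m$, are independent fair bits.
\end{lemma}

\begin{proof}
The bits of the cells $Q_m(o),Q_{m+1}(o),\dots$ are the successive binary
digits of $2^m(t-t_m)$, which is uniform on $[0,1)$. The other bits are
distinct coordinates of $\omega$.
\end{proof}

\begin{definition}
For $x\in X$, choose $m\in\Z$ with $o\in Q_m(x)$. The {\bf threshold} of
$x$ is the measurable function
\begin{equation}
\label{eqn-threshold}
T_x(t,\omega)=t_m+\sum_{k\ge m}2^{-k-1}\eps_{Q_k(x)}(t,\omega),
\end{equation}
and the {\bf event} of $x$ is $E_x=\{T_x<u(x)\}\subset Z$.
\end{definition}

Such an $m$ exists by Lemma \ref{lem-split}. The choice does not matter:
if $o\in Q_m(x)$, then $o\in Q_{m-1}(x)$ and
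$t_{m-1}+2^{-m}\eps_{Q_{m-1}(x)}=t_m$, so lowering $m$ by one leaves
\eqref{eqn-threshold} unchanged.

\section{Estimates on the distance between events}
\label{sec-estimates}

We now compute and bound $\rho(x,y)=\mu(E_x\triangle E_y)$. Throughout the
section $x,y\in X$ are distinct, $n=n(x,y)$, and $r=2^{-n}$. For
$J\in\D_n$, let $p_J$ and $q_J$ be the proportions of $J$ lying to the
left of $u(x)$ and of $u(y)$, respectively.

\begin{lemma}
\label{lem-formula}
We have
\begin{equation}
\label{eqn-formula}
\rho(x,y)=\sum_{J\in\D_n}r\,\bigl(p_J(1-q_J)+(1-p_J)q_J\bigr).
\end{equation}
\end{lemma}

\begin{proof}
Choose $m<n$ with $o\in Q_m(x)=Q_m(y)$, fix $I\in\D_m$, and work on the
probability space $(I\times\Omega,2^m\mu)$, where $t_m$ is constant.
Splitting the sum in \eqref{eqn-threshold} at $k=n$, write
$$
T_x=A+U,\qquad T_y=A+V,\qquad
A=t_m+\sum_{m\le k<n}2^{-k-1}\eps_{Q_k(x)}.
$$
By the definition of $n$, the variables $A$, $U$, $V$ involve disjoint
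families of cells. By Lemma \ref{lem-bits} they are independent, $U$ and
$V$ are uniform on $[0,r]$, and $A$ is uniform on the left endpoints of
the $2^{n-m}$ intervals $J\in\D_n$ contained in $I$.

For each such $J$, the event that $A$ is the left endpoint of $J$ has
$\mu$-measure $2^{-m}2^{m-n}=r$. Conditioned on it, $E_x$ and $E_y$ are
independent, with probabilities $p_J$ and $q_J$. Summing over $J\subset I$
and over $I\in\D_m$ gives \eqref{eqn-formula}.
\end{proof}

\begin{lemma}
\label{lem-estimates}
We have
$$
\dist(u(x),G_n)\le\rho(x,y)\le d(x,y).
$$
If $u(x)$ and $u(y)$ lie in different intervals of $\D_n$, then
$\rho(x,y)=|u(x)-u(y)|$.
\end{lemma}

\begin{proof}
Let $J_0\in\D_n$ contain $u(x)$. The term of \eqref{eqn-formula} indexed
by $J_0$ is a convex combination of $rp_{J_0}$ and $r(1-p_{J_0})$, which
are the distances from $u(x)$ to the endpoints of $J_0$. This term
therefore lies between $\dist(u(x),G_n)$ and $r$, and the lower bound
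follows. For the remaining assertions there are two cases.

{\em Case 1. $u(y)\in J_0$.} For $J\ne J_0$ we have $p_J=q_J\in\{0,1\}$,
so all other terms vanish. Hence $\rho(x,y)\le r<d(x,y)$ by Lemma
\ref{lem-split}(2).

{\em Case 2. $u(y)\notin J_0$.} For every $J$, at least one of $p_J,q_J$
is $0$ or $1$. The term indexed by $J$ then equals $r|p_J-q_J|$, which is
the length of the part of $J$ between $u(x)$ and $u(y)$. Hence
$\rho(x,y)=|u(x)-u(y)|\le d(x,y)$.
\end{proof}

\section{Proofs of Theorems \ref{thm-main} and \ref{thm-length}}
\label{sec-proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
Carry out the construction for both values of $\theta$, indicated by
superscripts. Define a function $f(x)$ on the disjoint union of the
measure spaces $Z^{1/3}$ and $Z^{2/3}$ by
$$
f(x)=\tfrac12\bigl(\chi_{E_x^\theta}-\chi_{E_o^\theta}\bigr)
\quad\text{on } Z^\theta.
$$
By Lemma \ref{lem-estimates} each $f(x)$ is integrable, and for $x\ne y$,
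$$
\|f(x)-f(y)\|_1=\tfrac12\bigl(\rho^{1/3}(x,y)+\rho^{2/3}(x,y)\bigr)
\le d(x,y).
$$
Let $N$ be the larger of $n^{1/3}(x,y)$ and $n^{2/3}(x,y)$. The sets
$G_k^\theta$ increase with $k$, so Lemma \ref{lem-estimates} gives
$\rho^\theta(x,y)\ge\dist(u(x),G_N^\theta)$ for both $\theta$. By the
triangle inequality, \eqref{eqn-third} and Lemma \ref{lem-split}(1),
$$
\|f(x)-f(y)\|_1\ge\tfrac12\dist(G_N^{1/3},G_N^{2/3})
=\frac{2^{-N}}{6}\ge\frac{d(x,y)}{12C}.
$$

Finally, suppose that $x\ne y$ are joined by a path along which $u$ is
monotone. Fix $\theta$, and let $n=n^\theta(x,y)$. If $u(x)$ and $u(y)$
lay in one interval $J\in\D_n^\theta$, the path would lie in $u^{-1}(J)$,
and by uniform continuity it would contain a $2^{-n}$-chain from $x$ to
$y$. This contradicts the definition of $n$. So
$\rho^\theta(x,y)=|u(x)-u(y)|$ for both $\theta$, by Lemma
\ref{lem-estimates}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-length}]
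This reduction is the one in \cite{CK}. After rescaling $u$ and adjusting
$C$, we may assume that $u$ is $1$-Lipschitz. Let $I$ be an interval of
length $r$, and let $I'$ be the concentric closed interval of length $3r$.
Two points of $u^{-1}(I)$ at distance at most $r$ are joined by a path of
length at most $2r$. Every point of this path is within $r$ of an
endpoint, so the path lies in $u^{-1}(I')$. Thus each $r$-component of
$u^{-1}(I)$ lies in a connected component of $u^{-1}(I')$, and Theorem
\ref{thm-main} applies with the constant $3C$.
\end{proof}

\end{document}
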